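\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\gen}{\mathbf{g}}
\newcommand{\an}{\mathrm{An}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Length}{\mathrm{Length}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}

\title[The genus bound without boundary regularity]{The genus bound for min--max surfaces without boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Lellis and Pellandini that bounds the genus of the minimal surfaces produced by the Simon--Smith construction. Their proof needs regularity up to the boundary for a constrained Plateau problem. We avoid this by stretching the metric into a long collar, where a count of area replaces the boundary analysis. The only regularity result we use is the interior one on which the construction itself rests.
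\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Min--max surfaces}
Let $M$ be a closed Riemannian $3$--manifold. The method of Simon and Smith \cite{Sm}, presented in detail by Colding and De Lellis \cite{CD}, turns a sweepout of $M$ into a closed embedded minimal surface. We work in the setting of \cite{DP}, and write $|\Sigma|$ for the area $\haus^2(\Sigma)$.

\begin{definition}\label{d:family}
A \emph{smooth generalized family} is a family $\{\Sigma_t\}_{t\in[0,1]}$ of closed subsets of $M$, continuous in the Hausdorff topology and with $|\Sigma_t|$ continuous in $t$, for which there are finite sets $T\subset[0,1]$ and $P\subset M$ as follows.
\begin{itemize}
\item For $t\notin T$, $\Sigma_t$ is a closed orientable embedded surface that depends smoothly on $t$.
\item For $t\in T$, $\Sigma_t\setminus P$ is a smooth surface, and $\Sigma_\tau\to\Sigma_t$ smoothly in $M\setminus P$ as $\tau\to t$.
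\end{itemize}
A set $\Lambda$ of such families is \emph{saturated} if it is invariant under $\{\Sigma_t\}\mapsto\{\psi_t(\Sigma_t)\}$ for every smooth path $\psi_t$ of diffeomorphisms isotopic to the identity. As in \cite{CD,DP}, we also require the cardinality of $P$ to be bounded on $\Lambda$.
\end{definition}

Put $m_0=\inf_\Lambda\max_t|\Sigma_t|$. The construction of \cite{CD} gives families $\{\Sigma^j_t\}\in\Lambda$ whose maximal areas tend to $m_0$, and slices $\Sigma^j=\Sigma^j_{t_j}$ that converge as varifolds to
\begin{equation}\label{e:limit}
V=\sum_i n_i\Gamma^i .
\end{equation}
Here $V$ has mass $m_0$, the $n_i$ are positive integers, and the $\Gamma^i$ are finitely many disjoint, closed, connected, embedded minimal surfaces.

\subsection{Genus bounds}
Let $\mathcal O$ be the set of orientable $\Gamma^i$ and $\mathcal N$ the set of the others. The genus $\gen$ counts handles for an orientable surface and cross caps for a non--orientable one, and it is summed over components. Our aim is a new proof of the following result, which is Theorem 0.6 of \cite{DP}.

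\begin{theorem}[De Lellis--Pellandini]\label{t:main}
For the sequence $\Sigma^j_{t_j}$ constructed in \cite{CD} and its limit \eqref{e:limit},
\begin{equation}\label{e:main}
\sum_{\Gamma^i\in\mathcal O}\gen(\Gamma^i)+\frac12\sum_{\Gamma^i\in\mathcal N}\big(\gen(\Gamma^i)-1\big)\;\le\;\gen_0:=\liminf_{j\to\infty}\,\liminf_{\tau\to t_j}\gen(\Sigma^j_\tau).
\end{equation}
\end{theorem}

Like \cite{DP}, we prove this for every sequence that is almost minimizing in small annuli; see Theorem \ref{t:main2}. A stronger bound had been announced by Pitts and Rubinstein \cite{PR}. Ketover \cite{K} proved the sharp form of \eqref{e:main}, in which each term is multiplied by $n_i$. We do not recover that refinement.

The proof in \cite{DP} develops an argument of Simon, reported in \cite{Sm}. It derives \eqref{e:main} from a lifting lemma for curves, and the lifting lemma from regularity up to the boundary for a constrained Plateau problem. This regularity takes up most of that paper. It requires a convex hull property, a squeezing lemma at the boundary, a classification of boundary tangent cones based on \cite{AS}, and Allard's boundary theorem \cite{All}. The later treatments known to us build on this work: \cite{K} quotes the boundary regularity, \cite{FS} and \cite{SaS} adapt the argument of \cite{DP}, and \cite{DHW} adapts that of \cite{K}.

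The proof below has none of these steps. Besides textbook facts, it uses one result: the interior regularity lemma of \cite{CD}, recalled in Theorem \ref{t:interior}. That lemma is already needed to know that the limit \eqref{e:limit} is smooth, and hence to state Theorem \ref{t:main}.

\begin{remark}
We keep two ideas of Simon's argument as it appears in \cite[Section 4]{DP}. One is to look at a ball in which some components of $\Sigma^j$ carry a fraction of a sheet. The other is to control those components, after minimizing, by the length of their boundary. Lemma \ref{l:rigid} is a version of \cite[Lemma 3.7]{DP} with a different proof, and the capping of short curves in Section \ref{ss:proof} is an abstract form of the surgery in \cite[Proposition 2.3]{DP}. Cylindrical ends were used in min--max theory, for another purpose, by Song \cite{So}. The new ingredient is Proposition \ref{p:collar}.
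\end{remark}

\subsection{An example}
The obstacle to a genus bound is folding. In $\mathbf R^3$, take the boundaries of the two slabs $\{\pm x_1\ge\delta,\ |x_3|\le\delta\}$ and round the corners. As $\delta\to0$ their union converges to a double plane, yet no curve on it crosses $\{x_1=0\}$. The same phenomenon allows spheres to converge to a double torus.

To exclude it, one minimizes area in a small region. Interior regularity shows that the result has no fold inside the region. But the fold might simply have moved to the boundary, and this is why boundary regularity was needed.

We instead stretch a thin shell around the region into a collar of length $L$, with a metric that holds the boundary curves in place. Each curve then forces a cylinder whose area is $L$ times its length. These cylinders use up all the available area except for an amount independent of $L$. So for large $L$ almost nothing else can cross the collar, and the first variation formula carries this information back to the original region.

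\subsection{Plan of the paper}
Section \ref{s:prel} collects the background and states the general theorem. Section \ref{s:overview} deduces it, by a covering argument, from Proposition \ref{p:sheets}, which says that components cannot carry a fraction of a sheet. Sections \ref{s:collar} and \ref{s:count} prove that proposition. An elementary computation is left to the Appendix.

\section{Preliminaries and statement of the result}\label{s:prel}

\subsection{Notation}
The metric of $M$ is $g$. We write $B_r(x)$ for an open geodesic ball, $\an(x,s,s')=B_{s'}(x)\setminus\overline B_s(x)$, and $T_\eta\Gamma$ for the open $\eta$--neighborhood of $\Gamma$. When a center $x$ is fixed, $\rho=\dist(x,\cdot)$. For a $2$--plane $\pi$, the symbols $\nabla^\pi$ and $\dv_\pi$ denote the gradient and divergence along $\pi$. An isotopy is a smooth path $\psi_\lambda$, $\lambda\in[0,1]$, of diffeomorphisms with $\psi_0=\mathrm{id}$. It is \emph{supported in} a set if it fixes every point outside that set.

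From \cite{Si} we use the compactness of varifolds, the monotonicity formula and the constancy theorem. The last says that a stationary varifold supported in a connected, properly embedded smooth surface is a constant multiple of that surface. We also use compactness and lower semicontinuity for sets of finite perimeter \cite[Chapter 3]{AFP}.

\subsection{Almost minimizing sequences}
\begin{definition}
An isotopy $\psi$ is \emph{$\beta$--admissible for $\Sigma$} if $|\psi_\lambda(\Sigma)|\le|\Sigma|+\beta$ for all $\lambda$. The surface $\Sigma$ is \emph{$\eps$--a.m.\ in an open set $U$} if $|\psi_1(\Sigma)|>|\Sigma|-\eps$ for every $\eps/8$--admissible $\psi$ supported in $U$. A sequence $\{\Sigma^j\}$ is \emph{a.m.\ in $U$} if there are $\eps_j\to0$ such that $\Sigma^j$ is $\eps_j$--a.m.\ in $U$ for all large $j$.
\end{definition}

The last property depends only on $\Sigma^j\cap U$, and it passes to subsequences and to smaller open sets. The sequence of Theorem \ref{t:main} is \emph{a.m.\ in sufficiently small annuli} \cite[Proposition 5.1]{CD}. This means that there is a function $r:M\to\,]0,\infty[$ such that $\{\Sigma^j\}$ is a.m.\ in $\an(x,s,s')$ whenever $0<s<s'<r(x)$.

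Here is the result that we quote.

\begin{theorem}[{\cite[Lemma 7.4]{CD}}]\label{t:interior}
Fix a smooth metric on $M$, a geodesic annulus $\an$, a closed surface $\Sigma$ and $\beta>0$. Let $\psi^k$ be a minimizing sequence for $|\psi_1(\Sigma)|$ among the $\beta$--admissible isotopies supported in $\an$, and let $\psi^k_1(\Sigma)$ converge to a varifold $W$. Then, in the open set $\an$, $W$ is a smooth, properly embedded minimal surface with locally constant integer multiplicity.
\end{theorem}

In \cite{CD} this is formulated for a slice of the min--max sequence and $\beta=1/(8j)$. Its proof, which rests on \cite{MSY}, takes place in small balls around points of $\an$ and uses only that $\psi^k$ is minimizing. The theorem says nothing about $W$ at $\partial\an$, about limits of components, or about topology.

\subsection{Statement of the result}
\begin{theorem}\label{t:main2}
Let $\Sigma^j=\Sigma^j_{t_j}$ be slices of families in $\Lambda$. Assume that $\{\Sigma^j\}$ is a.m.\ in sufficiently small annuli and converges to a varifold $V$ as in \eqref{e:limit}. Then \eqref{e:main} holds.
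\end{theorem}

We first remove the singular points. We may assume that $\gen_0<\infty$. After passing to a subsequence, $\liminf_{\tau\to t_j}\gen(\Sigma^j_\tau)=\gen_0$ for all $j$, and the sets $P_j$ of Definition \ref{d:family} accumulate only at a finite set $P_\infty$.

Choose an open neighborhood $O_j\subset T_{1/j}P_j$ of $P_j$ with $|\Sigma^j\cap O_j|<1/j$. By smooth convergence away from $P_j$, for $\tau$ near $t_j$ there are diffeomorphisms $\phi_\tau$ with $\phi_\tau(\Sigma^j_\tau)\setminus O_j=\Sigma^j\setminus O_j$, and $\phi_\tau\to\mathrm{id}$ in $C^1$ as $\tau\to t_j$. Since the area is continuous in $\tau$, we can choose a nonsingular slice $\Sigma^j_\tau$ of genus $\gen_0$ with $|\phi_\tau(\Sigma^j_\tau)\cap O_j|<2/j$. Replace $\Sigma^j$ by $\phi_\tau(\Sigma^j_\tau)$; this does not change the limit.

Now cover $M$ by finitely many balls $B_{r(x_l)}(x_l)$, and let $E$ consist of their centers and the points of $P_\infty$. Every point outside $E$ has a neighborhood that lies in one of the annuli above and misses $O_j$ for large $j$. We may therefore assume from now on:
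\begin{itemize}
\item[(H)] The $\Sigma^j$ are closed, smooth, orientable surfaces of genus $\gen_0$ converging to $V$, and $\{\Sigma^j\}$ is a.m.\ in a neighborhood of each point outside a finite set $E$.
\end{itemize}

\section{Overview of the proof}\label{s:overview}

Let $\Gamma=\bigcup_i\Gamma^i$. Fix $r_0<\Inj(M)$ so small that Lemma \ref{l:convex} holds and, for every $i$ and every $x\in\Gamma^i$,
\begin{equation}\label{e:r0}
|\nabla^\Gamma\rho|^2>1-\frac1{4n_i}\qquad\text{on }\Gamma\cap\overline B_{r_0}(x)\setminus\{x\}.
\end{equation}
We also require that $\Gamma$ meet each ball $B_s(x)$ in a disk and each $\an(x,s,s')$ in an annulus, for radii up to $r_0$.

\subsection{No fractional sheets}
The analytic content of the paper is the following statement.

\begin{propos}\label{p:sheets}
Let $B=B_r(x)$ with $x\in\Gamma$ and $r\le r_0$, and assume that $\{\Sigma^j\}$ is a.m.\ in $B$. Let $C^j$ be any union of connected components of $\Sigma^j\cap B$. Then no subsequence of $|C^j|/|\Gamma\cap B|$ converges to a number in $[\frac14,\frac34]$.
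\end{propos}

We prove it in Sections \ref{s:collar} and \ref{s:count}. Here we show that it implies Theorem \ref{t:main2}.

\subsection{Coverings}
Fix $\eta<\Inj(M)$ so small that the sets $T_{3\eta}\Gamma^i$ are disjoint tubular neighborhoods. Fix also a prime $p>4\max_i n_i$. Cohomology is taken with coefficients in $\Z_p$.

\begin{lemma}\label{l:inject}
For each $i$ and all large $j$, the restriction map
\[
H^1(T_\eta\Gamma^i)\to H^1(\Sigma^j\cap T_\eta\Gamma^i)
\]
is injective.
\end{lemma}

\begin{proof}
Write $Y=T_\eta\Gamma^i$ and $n=n_i$, and suppose that the lemma fails. The group $H^1(Y)$ is finite, so along a subsequence one class $\xi\ne0$ vanishes on every $\Sigma^j\cap Y$. It defines a connected $p$--fold covering $q:\tilde Y\to Y$, to which the inclusion of $\Sigma^j\cap Y$ lifts. Let $\tilde\Sigma^j$ be the image of a lift, and give $\tilde Y$ the pulled back metric. Along a further subsequence, the area measures of $\tilde\Sigma^j$ converge to a measure $\mu$, which is at most $n$ times the area measure of $q^{-1}(\Gamma^i)$.

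Pick $x\in\Gamma^i\setminus E$, with preimages $y_1,\dots,y_p$. The surface $q^{-1}(\Gamma^i\setminus E)$ is connected, so it contains a path through all the $y_k$. By (H) and compactness there is $r<\min\{r_0,\eta\}$ such that $\{\Sigma^j\}$ is a.m.\ in $B_r(q(y))$ for every $y$ on this path. The set
\[
C^j_y=q\big(\tilde\Sigma^j\cap B_r(y)\big)
\]
is a union of components of $\Sigma^j\cap B_r(q(y))$. Since $\mu(\partial B_r(y))=0$, the function
\[
f(y)=\frac{\mu(B_r(y))}{|\Gamma\cap B_r(q(y))|}=\lim_{j\to\infty}\frac{|C^j_y|}{|\Gamma\cap B_r(q(y))|}
\]
is continuous along the path. By Proposition \ref{p:sheets} it takes no value in $[\frac14,\frac34]$.

The sets $C^j_{y_1},\dots,C^j_{y_p}$ partition $\Sigma^j\cap B_r(x)$, so $\sum_k f(y_k)=n$. Hence some $f(y_k)\le n/p<\frac14$, and by continuity $f<\frac14$ on the whole path. As $n\ge1$, some partial sum $f(y_1)+\dots+f(y_k)$ then lies in $[\frac14,\frac12]$. The sets $C^j_{y_1}\cup\dots\cup C^j_{y_k}$ contradict Proposition \ref{p:sheets}.
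\end{proof}

\subsection{Proof of Theorem \ref{t:main2}}\label{ss:proof}
Let $m_i=\gen(\Gamma^i)$ if $\Gamma^i\in\mathcal O$, and $m_i=\frac12(\gen(\Gamma^i)-1)$ otherwise. Since $p$ is odd, $\dim H^1(\Gamma^i)=2m_i$.

The area of $\Sigma^j$ in $T_{2\eta}\Gamma\setminus T_\eta\Gamma$ tends to zero. By the coarea formula and Sard's theorem, for large $j$ there is $\sigma\in\,]\eta,2\eta[$ such that $\Sigma^j$ meets $\partial T_\sigma\Gamma$ transversally, in curves of total length less than $\eta$. Each boundary curve of $R_i=\Sigma^j\cap\overline{T_\sigma\Gamma^i}$ thus lies in a ball of radius $\eta$ contained in $T_{3\eta}\Gamma^i$, and is contractible there.

Let $\hat R_i$ be the closed orientable surface obtained by gluing abstract disks to $R_i$. The inclusion of $R_i$ extends to a continuous map $\hat R_i\to T_{3\eta}\Gamma^i$. The composition
\[
H^1(T_{3\eta}\Gamma^i)\to H^1(\hat R_i)\to H^1(\Sigma^j\cap T_\eta\Gamma^i)
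\]
is injective for large $j$, by Lemma \ref{l:inject}. Therefore $m_i\le\gen(\hat R_i)$. The $R_i$ are disjoint subsurfaces of $\Sigma^j$, and cutting along a curve and capping off never raises the genus. We conclude that
\[
\sum_i m_i\le\sum_i\gen(\hat R_i)\le\gen(\Sigma^j)=\gen_0 .\qed
\]

\section{Proof of Proposition \ref{p:sheets}. Part I: Long collars}\label{s:collar}

\subsection{A flux estimate}
Fix an annulus $A=\an(x,s,s')$ with $0<s<s'<\Inj(M)$, and an open set $U\supset\overline A$. Put $t=\max\{s-\rho,\rho-s'\}$, so that $A=\{t<0\}$. Choose $\tau_0>0$ so small that $K=\{t\le\tau_0\}$ lies in $U$ and the radial geodesics identify $\{|t|\le\tau_0\}$ with $\partial A\times[-\tau_0,\tau_0]$. There $g=dt^2+g_t$, and we fix $C_0>0$ with $\partial_tg_t\ge-C_0\,g_t$.

For a varifold $W$ in $A$, a component $S$ of $\partial A$ and $0<\tau<\tau_0$, define the averaged flux
\[
\Fl_\tau(W,S)=\frac1\tau\int_{\{y\,\in\, S\times]-\tau,0[\,\}}|\nabla^\pi t|^2\,dW(y,\pi).
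\]

\begin{propos}\label{p:collar}
Let $\Sigma$ be a closed surface transversal to $\partial A$, and let $\eps>0$. Split $\Sigma\cap U$ into two disjoint unions of components $\Sigma_1$ and $\Sigma_2$. Then there are varifolds $V_1,V_2$ in $A$, each a smooth minimal surface with integer multiplicities (possibly empty), with the following properties.
\begin{itemize}
\item[(a)] $V_1+V_2$ is the limit in $A$ of surfaces $\psi^k_1(\Sigma)$, where the $\psi^k$ are $\eps/8$--admissible isotopies supported in $K$.
\item[(b)] For $\alpha=1,2$, each component $S$ of $\partial A$ and each $\tau\in\,]0,\tau_0[$,
\begin{align*}
\Fl_\tau(V_\alpha,S)\le{}&\Length(\Sigma_\alpha\cap S)+\eps\\
&+C_0\big(|\Sigma\cap A|-\|V_1+V_2\|(\{t\le-\tau\})\big).
\end{align*}
\end{itemize}
\end{propos}

The proof occupies the rest of this section. Write
\[
a=|\Sigma\cap A|,\quad\gamma=\Sigma\cap\partial A,\quad\ell=\Length(\gamma),\quad\ell_{\alpha,S}=\Length(\Sigma_\alpha\cap S).
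\]
Fix $L\ge1$ with $a/L\le\eps/2$. The construction depends on a small $\delta>0$, which is chosen last. Constants $C$, and quantities $o(1)$ that vanish as $\delta\to0$, may depend on the data fixed so far. They do not depend on $\tau$ or on the isotopies considered below.

\subsection{Step 1. The new metric}
We first make $\Sigma$ cylindrical near $\partial A$. By transversality there is a smooth family of diffeomorphisms $\varphi_t$ of $\partial A$, with $\varphi_0=\mathrm{id}$, such that the slice of $\Sigma$ at level $t$ is $\varphi_t(\gamma)$ for small $|t|$. Take $\zeta\in C_c^\infty(]-3,3[)$ with $\zeta=1$ on $[-2,2]$. The isotopy
\begin{equation}\label{e:straight}
(y,t)\mapsto\big(\varphi^{-1}_{\lambda t\zeta(t/\delta)}(y),\,t\big)
\end{equation}
is Lipschitz uniformly in $\delta$ and moves only a part of $\Sigma$ of area $O(\delta)$. So it changes areas by $o(1)$. It takes $\Sigma$ to a surface $\Sigma'$ that equals $\gamma\times[0,2\delta]$ in $\{0\le t\le2\delta\}$. Let $\Sigma'_\alpha$ be the image of $\Sigma_\alpha$.

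Choose a smooth function $v$ on $\partial A$, independent of $\delta$, that has $0$ as a regular value and $\gamma$ as its zero set. The tensor
\[
h=dv\otimes dv+v^2g_0
\]
on $\partial A$ is nonnegative and nowhere zero, but it vanishes on vectors tangent to $\gamma$. Choose smooth functions $u(t)$ and $b(t)$ such that:
\begin{itemize}
\item $u(t)=t$ for $t\le0$, $u(\delta)=2\delta$, and $u'\ge1$ everywhere, with $u'=L/\delta$ on $[\delta,2\delta]$ and $u'=1$ for $t\ge3\delta$;
\item $b\ge0$ is supported in $[0,3\delta]$, is nondecreasing on $[0,2\delta]$, and equals $\delta^{-2}$ on $[\delta,2\delta]$.
\end{itemize}
Define a smooth metric $\hat g\ge g$ on $M$ by
\[
\hat g=du^2+g_t+b(t)\,h\quad\text{on }\{0\le t\le3\delta\},\qquad\hat g=g\quad\text{elsewhere},
\]
and denote its area by $|\cdot|_{\hat g}$. The distance from $x$ for $\hat g$ is a function of $\rho$, so $\hat A=\{t<2\delta\}$ is a geodesic annulus for $\hat g$. The \emph{collar} is $N=\partial A\times\,]\delta,2\delta[$, with components $N_S=S\times\,]\delta,2\delta[$. On it, $u$ ranges over an interval of length $L$.

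The new metric has two properties that we need. First, $h$ does not lengthen $\gamma$, so
\begin{equation}\label{e:initial}
|\Sigma'\cap\hat A|_{\hat g}=a+L\ell+o(1).
\end{equation}
Second, at each point of $N$ two of the three eigenvalues of $\hat g$ relative to $g$ are at least $\delta^{-2}/C$, and the third is at least $1$. Hence
\begin{equation}\label{e:shrink}
|F|\le C\delta\,|F|_{\hat g}\qquad\text{for every surface }F\subset N .
\end{equation}

\subsection{Step 2. Area in the collar}
We say that a surface \emph{bounds} an open set if it is the relative boundary of that set and the set lies on just one side of it at each point. Since $\hat A$ is simply connected, $\Sigma'_\alpha\cap\hat A$ bounds an open set $\Omega'_\alpha\subset\hat A$. In the collar this set is a product $D_\alpha\times\,]\delta,2\delta[$, where $D_\alpha\subset\partial A$ is bounded by $\Sigma_\alpha\cap\partial A$. For any set $\Omega$ let $\Omega^t=\{y\in\partial A:(y,t)\in\Omega\}$.

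Suppose that a smooth surface $F$ bounds $\Omega$ in $N$, and that
\begin{equation}\label{e:close}
|\Omega^t\,\triangle\,D_\alpha|\le C\delta\qquad\text{for a.e. }t\in\,]\delta,2\delta[ .
\end{equation}
Then, for each component $S$ of $\partial A$,
\begin{equation}\label{e:lower}
|F\cap N_S|_{\hat g}\ge L\,\ell_{\alpha,S}-o(1).
\end{equation}
Indeed, perimeter in $(S,g_0)$ is lower semicontinuous under $L^1$ convergence. So \eqref{e:close} forces almost every slice of $F\cap N_S$ to have $g_0$--length at least $\ell_{\alpha,S}-o(1)$. On the slices $\hat g\ge(1-C\delta)g_0$, and \eqref{e:lower} follows from the coarea formula for $u$.

Let $\mathcal I$ be the set of isotopies supported in $\hat A$ that are $\eps/16$--admissible for $\Sigma'$ \emph{with respect to $\hat g$}. For $\psi\in\mathcal I$ and $\lambda\in[0,1]$, put
\[
\Delta=\psi_\lambda(\Sigma')\cap\hat A,\qquad\Delta_\alpha=\psi_\lambda(\Sigma'_\alpha)\cap\hat A,\qquad\Omega_\alpha=\psi_\lambda(\Omega'_\alpha).
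\]
By \eqref{e:initial} and \eqref{e:shrink},
\begin{equation}\label{e:Delta}
|\Delta|_{\hat g}\le a+L\ell+\eps/16+o(1)\qquad\text{and}\qquad|\Delta\cap N|\le C\delta .
\end{equation}
The isotopy fixes $\{t=2\delta\}$. So if $t\in\,]\delta,2\delta[$ and $y\notin\gamma$ lies in $\Omega_\alpha^t\,\triangle\,D_\alpha$, then the segment $\{y\}\times[t,2\delta[$ meets $\Delta_\alpha$. By \eqref{e:Delta}, the projection of $\Delta\cap N$ to $\partial A$ has area at most $C\delta$. Thus $\Omega_\alpha$ satisfies \eqref{e:close}, and $\Delta_\alpha$ satisfies \eqref{e:lower}.

Summing over $\alpha$ and $S$ gives $|\Delta\cap N|_{\hat g}\ge L\ell-o(1)$. Together with \eqref{e:Delta} and $g\le\hat g$, this yields
\[
|\Delta|\le|\Delta\setminus N|_{\hat g}+|\Delta\cap N|\le a+\eps/16+o(1).
\]
Also $|\Sigma'\setminus\hat A|=|\Sigma|-a+o(1)$. Hence, once $\delta$ is small:
\begin{itemize}
\item[($*$)] the isotopy \eqref{e:straight}, followed by any $\psi\in\mathcal I$, is $\eps/8$--admissible for $\Sigma$ with respect to $g$, and is supported in $K$.
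\end{itemize}

\subsection{Step 3. Minimizing in the new metric}
In Steps 3 and 4, masses and derivatives refer to $\hat g$. Take a minimizing sequence $\psi^k\in\mathcal I$ for $|\psi_1(\Sigma')|_{\hat g}$. Along a subsequence, $\psi_1^k(\Sigma')$ converges in $\hat A$ to a varifold $W$, and the sets $\psi^k_1(\Omega'_\alpha)$ converge in $L^1$ to sets $\Omega^\infty_\alpha$. These limit sets still satisfy \eqref{e:close}. By Theorem \ref{t:interior}, $W$ is a smooth minimal surface $F$ of $(\hat A,\hat g)$ with integer multiplicities. Since the identity belongs to $\mathcal I$,
\begin{equation}\label{e:total}
\|W\|(\hat A)\le a+L\ell+o(1).
\end{equation}

Lower semicontinuity of perimeter gives the inequality of measures
\[
|D\mathbf 1_{\Omega^\infty_1}|+|D\mathbf 1_{\Omega^\infty_2}|\le\|W\|\qquad\text{in }\hat A .
\]
So $\mathbf 1_{\Omega^\infty_\alpha}$ is a.e.\ constant on each component of $\hat A\setminus F$, and the set of points of $F$ across which it jumps is open and closed in $F$. Up to a null set, $\Omega_\alpha^\infty$ is therefore bounded by a union $F_\alpha$ of components of $F$. The inequality above now says that $F_1+F_2\le W$. Define
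\[
V_1=F_1,\qquad V_2=W-F_1\ge F_2 .
\]
Both are minimal surfaces with integer multiplicities. Since $\hat g=g$ in $A$, their restrictions to $A$ satisfy (a), by ($*$).

Applying \eqref{e:lower} to $F_\alpha$, we get $\|V_\alpha\|(N_S)\ge L\ell_{\alpha,S}-o(1)$ for all $\alpha$ and $S$. These four lower bounds add up to $L\ell-o(1)$. Comparing with \eqref{e:total}, we find
\begin{equation}\label{e:upper}
\|V_\alpha\|(N_S)\le L\ell_{\alpha,S}+a+o(1),\qquad\|W\|(\hat A\setminus N)\le a+o(1).
\end{equation}

\subsection{Step 4. The first variation}
On $\{-\tau_0<t<2\delta\}$ we have $|\nabla u|=1$ and $b'\ge0$, so
\[
\nabla^2u=\frac1{2u'}\big(\partial_tg_t+b'h\big)\ge-\frac{C_0}{2u'}\,\hat g .
\]
Thus $\dv_\pi\nabla u\ge-C_0$ for every plane $\pi$, and $\dv_\pi\nabla u\ge-C_0\delta/L$ in the collar.

Let $\chi$ be the function on $S\times[-\tau,2\delta]$ that equals $1$ for $0\le t\le\delta$, vanishes at both ends, and is affine in $u$ on the two remaining pieces. Its slopes in $u$ are $1/\tau$ and $-1/L$. The first variation of $V_\alpha$ along $\chi\nabla u$ vanishes: to see this, use the compactly supported Lipschitz fields $(\chi-1/m)^+\nabla u$ and let $m\to\infty$. This gives
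\begin{align*}
\Fl_\tau(V_\alpha,S)&=\frac1L\int_{\{y\in N_S\}}|\nabla^\pi u|^2\,dV_\alpha-\int\chi\,\dv_\pi\nabla u\,dV_\alpha\\
&\le\frac1L\|V_\alpha\|(N_S)+C_0\|W\|(\{-\tau<t\le\delta\})+\frac{C_0\delta}L\|W\|(N).
\end{align*}
By \eqref{e:total} and \eqref{e:upper}, the last line is at most
\[
\ell_{\alpha,S}+\frac aL+C_0\big(a-\|W\|(\{t\le-\tau\})\big)+o(1).
\]
Since $a/L\le\eps/2$, (b) holds for small $\delta$. This proves Proposition \ref{p:collar}. \qed

\section{Proof of Proposition \ref{p:sheets}. Part II: Counting sheets}\label{s:count}

Let $B=B_r(x)$ be as in Proposition \ref{p:sheets}, with $\Sigma^j$ $\eps_j$--a.m.\ in $B$ and $\eps_j\to0$. Let $n$ be the multiplicity of $V$ at $x$.

\subsection{Admissible isotopies do not change the limit}
\begin{lemma}\label{l:rigid}
Let $K\subset B$ be compact, and let $\psi^j$ be $\eps_j/8$--admissible for $\Sigma^j$ and supported in $K$. Then $\Delta^j=\psi^j_1(\Sigma^j)$ converges to $V$.
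\end{lemma}

\begin{proof}
Let $V'$ be the limit of a subsequence. It equals $V$ outside $K$.

As in \cite[Proposition 7.5]{CD}, $V'$ is stationary in $B$. Otherwise some vector field with compact support in $B$ has negative first variation on $V'$. Its flow for a fixed short time then decreases the area of $\Delta^j$ monotonically, by at least some $c>0$, for all large $j$. Following $\psi^j$ by this flow gives an $\eps_j/8$--admissible isotopy with final area at most $|\Sigma^j|+\eps_j/8-c$. For large $j$ this contradicts the a.m.\ property.

Take $f$ from Lemma \ref{l:convex}, and a cutoff $0\le\chi\in C^\infty_c(B)$ equal to $1$ near $K$. On the support of $\nabla\chi$ the varifold $V'$ lies in $\Gamma$, where $\nabla f=0$. Hence
\[
0=\int\dv_\pi(\chi\nabla f)\,dV'=\int\chi\,\dv_\pi\nabla f\,dV'\ge\int\chi\,\dist(\cdot,\Gamma)^2\,d\|V'\| .
\]
So $V'$ is supported in $\Gamma$. By the constancy theorem it is a multiple of the disk $\Gamma\cap B$ in $B$. The multiple is $n$, because $V'=V$ outside $K$.
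\end{proof}

\subsection{Choice of two radii}
Suppose that Proposition \ref{p:sheets} fails, so that along a subsequence $|C^j|\to\kappa\,|\Gamma\cap B|$ with $\kappa\in[\frac14,\frac34]$. Put $\Sigma^j_1=C^j$ and $\Sigma^j_2=(\Sigma^j\cap B)\setminus C^j$. Then $|\Sigma^j_2|\to(n-\kappa)|\Gamma\cap B|$. For $0<s<r$ define
\[
\ell^j_\alpha(s)=\Length\big(\Sigma^j_\alpha\cap\partial B_s(x)\big),\qquad\Phi(s)=\int_{\Gamma\cap\partial B_s(x)}|\nabla^\Gamma\rho|\,d\haus^1 .
\]
The function $\Phi$ is positive and continuous. By the coarea formula and \eqref{e:r0},
\[
\int_0^r\Phi=\int_{\Gamma\cap B}|\nabla^\Gamma\rho|^2>\Big(1-\frac1{4n}\Big)|\Gamma\cap B| .
\]
The coarea formula and Fatou's lemma then give, along any subsequence,
\begin{align*}
\int_0^r\liminf_j\ell^j_1&\le\tfrac34\,|\Gamma\cap B|<\int_0^r\Phi,\\
\int_0^r\liminf_j\ell^j_2&\le\big(n-\tfrac14\big)|\Gamma\cap B|<n\int_0^r\Phi .
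\end{align*}
Almost every sphere $\partial B_s(x)$ is transversal to all the $\Sigma^j$. Use the first inequality to choose such a radius $s_1$ and a subsequence. Along it, use the second to choose such a radius $s_2\ne s_1$ and a further subsequence. In this way we arrange that
\begin{equation}\label{e:radii}
\lim_j\ell^j_1(s_1)<\Phi(s_1),\qquad\lim_j\ell^j_2(s_2)<n\,\Phi(s_2).
\end{equation}

\subsection{Conclusion}
Let $A$ be the annulus between the spheres $S_1=\partial B_{s_1}(x)$ and $S_2=\partial B_{s_2}(x)$. Apply Proposition \ref{p:collar} to $\Sigma^j$, with $U=B$ and $\eps=\eps_j$, to obtain $V^j_1$ and $V^j_2$. The set $K$ and the constants $\tau_0$ and $C_0$ do not depend on $j$. By (a), a diagonal argument and Lemma \ref{l:rigid},
\[
V^j_1+V^j_2\to n\Gamma\qquad\text{in }A .
\]
Along a subsequence, each $V^j_\alpha$ converges in $A$ to a stationary varifold supported in the connected surface $\Gamma\cap A$. By the constancy theorem this limit is $\theta_\alpha\Gamma$, for constants $\theta_\alpha\ge0$ with
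\[
\theta_1+\theta_2=n .
\]
If $\theta_1>0$, the supports of $V^j_1$ accumulate at a point of $\Gamma\cap A$. The $V^j_1$ have density at least $1$ on their supports, so the monotonicity formula gives $\theta_1\ge1$. Thus either $\theta_1\ge1$ or $\theta_2=n$.

Now fix $\tau$ and let $j\to\infty$ in (b), with $S=S_\alpha$. We have $|\Sigma^j\cap A|\to n|\Gamma\cap A|$, while $\Fl_\tau$ and the mass in $\{t<-\tau\}$ are lower semicontinuous. Hence
\[
\theta_\alpha\,\Fl_\tau(\Gamma,S_\alpha)\le\lim_j\ell^j_\alpha(s_\alpha)+C_0\,n\,|\Gamma\cap\{-\tau\le t<0\}| .
\]
As $\tau\to0$, the last term vanishes and $\Fl_\tau(\Gamma,S_\alpha)\to\Phi(s_\alpha)$. By \eqref{e:radii} we get both $\theta_1<1$ and $\theta_2<n$, a contradiction. This proves Proposition \ref{p:sheets}, and with it Theorems \ref{t:main2} and \ref{t:main}. \qed

\appendix
\section{A simple estimate}

\begin{lemma}\label{l:convex}
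Let $\Gamma\subset M$ be a closed embedded minimal surface. If $r_0$ is small enough, then for every $x\in\Gamma$ there is a smooth function $f$ on $B_{r_0}(x)$ such that $\nabla f=0$ on $\Gamma$ and $\dv_\pi\nabla f\ge\dist(\cdot,\Gamma)^2$ for every $2$--plane $\pi$.
\end{lemma}

\begin{proof}
Let $z$ be the signed distance from $\Gamma$ near $x$. Let $\nu$ be a unit normal to $\pi$, and put $w=|\nabla^\pi z|$. Minimality of $\Gamma$ gives $|\dv\,\nabla z|\le C|z|$. Moreover $\nabla^2z(\nabla z,\cdot)=0$, and the part of $\nu$ orthogonal to $\nabla z$ has length $w$. Hence
\[
|\dv_\pi\nabla z|=|\dv\,\nabla z-\nabla^2z(\nu,\nu)|\le C(|z|+w^2),
\]
with $C\ge1$ independent of $x$.

Set $Q=4C$, $\varphi=1+Q\rho^2$ and $f=z^2\varphi$. For small $r_0$ we have $1\le\varphi\le2$, $|\nabla\varphi|\le2Qr_0$, $\dv_\pi\nabla\varphi\ge3Q$ and $|z|\le r_0$. Therefore
\begin{align*}
\dv_\pi\nabla f&=2\varphi w^2+2\varphi z\,\dv_\pi\nabla z+4z\langle\nabla^\pi z,\nabla\varphi\rangle+z^2\,\dv_\pi\nabla\varphi\\
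&\ge2w^2-Q|z|(|z|+w^2)-8Qr_0|z|w+3Qz^2\\
&\ge(2-5Qr_0)\,w^2+Q(2-4r_0)\,z^2 ,
\end{align*}
which is at least $z^2$ when $r_0$ is small.
\end{proof}

\end{document}
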